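\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\FIN}{{\rm FIN}}
\newcommand{\PFIN}{{\rm PFIN}}
\newcommand{\fin}[1]{\FIN\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{claim}[theorem]{\bf Claim}

\newenvironment{definition}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Definition \thetheorem}\quad}{\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Example \thetheorem}\quad}{\par\medskip}
\newenvironment{proof}{\par\noindent{\it Proof.}}%
  {\nobreak\hfill$\Box$\par\medbreak}

\title{The Probability Hierarchy of Finite Learning\\ Contains an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

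\begin{document}

\maketitle

\begin{abstract}
We answer in the negative the question whether the probability hierarchy for
finite (\FIN) identification of recursive functions, first studied by Freivalds
in 1979, is well-ordered. Every real number in $(0,5/11]$ is a cut-point of this
hierarchy. Moreover, for $0<p<5/11$ with $p\neq 4/9$, some class is identifiable
with probability $p$ but by no team with success ratio at least $p$.
\end{abstract}

\section{Introduction}

Suppose that we observe the values of an unknown computable function, one after
another, and that we may make a single guess at a program for it. If the guess
must always be right, few classes of functions can be learned. If we may toss
coins and need only be right with probability $p$, more classes can be learned.
One might expect each concession in reliability to buy some learning power, but
this is not what happens for large $p$. A learner who is right seven times out of
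ten can be replaced by one who is always right. Power is gained only when $p$
reaches certain critical values, called {\em cut-points}. The set of cut-points
is the {\em probability hierarchy}.

For identification in the limit, where the guess may be revised, the cut-points
are the numbers $1/n$ (Pitt~\cite{Pitt}). For finite identification, or \FIN\
(Gold~\cite{Gold}), they have been much harder to find. Those between $1/2$ and
$1$ are $2/3,3/5,4/7,\ldots$ (Freivalds~\cite{Fr}). Below $1/2$ come $24/49$,
$20/41$, $18/37$ and $17/35$ (Daley et al.~\cite{DKV}), and a long case analysis
describes the hierarchy down to $12/25$ (Daley and Kalyanasundaram~\cite{DK}).
For $p\geq 1/2$ a probabilistic learner can also be replaced by a finite team of
deterministic ones, of which a fraction at least $p$ succeed (Daley et
al.~\cite{DPVW}, Jain et al.~\cite{JSV}).

These parts of the hierarchy contain no infinite increasing sequence, i.e.\ they
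are {\em well-ordered} in decreasing order. For \PFIN, the variant in which only
total programs may be guessed, the whole hierarchy is well-ordered, decidable and
made of rational numbers, and teams can always replace coins
(Ambainis~\cite{AP}). A proof of well-ordering for \FIN\ was announced in
(Ambainis et al.~\cite{AAFGS}; see also~\cite{AAFS}). It depended on a
well-quasi-ordering of generalized teams, which turned out to fail
(Aps\={\i}tis~\cite{Aps}). The survey (Ambainis~\cite{AS}) reports this, leaves
open whether the results on \PFIN\ have counterparts for \FIN, and calls the
general structure of the \FIN\ hierarchy the biggest challenge in the area.

We show that the hierarchy is not well-ordered, and we determine it completely up
to $5/11$: {\em every real number in $(0,5/11]$ is a cut-point}. In this range
each concession in reliability does buy learning power. The equivalence of coins
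and teams fails as well.

The reason is that a program need not be total. It may follow the data for a
while, stop, and be continued much later. Once $p$ is below $1/2$, a learner can
therefore be forced to make any number of independent decisions about where its
programs stop. We find a way of testing any two of these decisions against each
other afterwards. To pass all the tests the learner must solve a packing problem,
and the optima of these problems fill a rational interval.

In the next section we fix the learning model. In section~3 we associate linear
programs with certain finite structures, called plans, and prove that their
optima give cut-points. In section~4 we construct plans which express the packing
problem. In the last section we combine plans and derive the results on the
hierarchy and on teams. No earlier result on probabilistic learning is used in
the proofs.

\section{The Learning Model}

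We fix an acceptable programming system $\varphi$. A {\em string} is a finite
sequence of natural numbers, regarded also as a finite partial function. The
following notions are as in (Ambainis~\cite{AS}).

\begin{definition}
A {\em machine} reads the values $f(0),f(1),\ldots$ of a total recursive function
$f$ and outputs at most one program. It {\em identifies} $f$ if it outputs an $i$
with $\varphi_i=f$. A {\em probabilistic} machine may also toss a fair coin. Let
$U$ be a class of total recursive functions.
\begin{itemize}
\item $U\in\fin{p}$ if some probabilistic machine identifies each $f\in U$ with
probability at least $p$.
\item $U\in[m,n]\FIN$ if there is a {\em team} of $n$ deterministic machines such
that each $f\in U$ is identified by at least $m$ of them.
\end{itemize}
A real number $p\in(0,1]$ is a {\em cut-point} if some class belongs to $\fin{p}$
but to no $\fin{p'}$ with $p'>p$.
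\end{definition}

By repeated trials a fair coin selects an element of any finite set uniformly.
Hence $[m,n]\FIN\subseteq\fin{m/n}$. We shall speak of events and probabilities
for a team too, meaning that one of its members is chosen uniformly.

We say that a machine {\em conjectures $i$ on the string $\sigma$} if, on an input
beginning with $\sigma$, it outputs $i$ within $|\sigma|$ steps. Reading a value
or tossing a coin takes a step. So this event depends only on $\sigma$ and the
first $|\sigma|$ tosses, and its probability is a rational number that we can
compute. A conjecture made on $\sigma$ is also made on every extension of
$\sigma$. A machine outputs $i$ on $f$ if and only if it conjectures $i$ on all
sufficiently long initial segments of $f$.

\section{Plans and Weightings}

We shall confront a learner with a growing tree of strings, choosing each new
string in the light of what the learner has done so far. A plan lists our
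possible choices. It carries two orders: $u\preceq v$ says that the string for
$v$ extends the string for $u$, and $u\sqsubseteq v$ says that $u$ is played on
the way to $v$.

\begin{definition}
A {\em plan} is a finite set $P$ of {\em nodes} with two partial orders $\preceq$
and $\sqsubseteq$. Each makes $P$ a rooted tree, with the same least element $o$,
and $u\preceq v$ implies $u\sqsubseteq v$. A {\em run} is a maximal
$\sqsubseteq$-chain, and a {\em successor} of a node is an immediate
$\sqsubseteq$-successor.
\end{definition}

The words {\em parent}, {\em child} and {\em antichain} always refer to $\preceq$.
We write $\dn L=\{u\mid u\preceq v\hbox{ for some }v\in L\}$, $\dn v=\dn\{v\}$ and
$\up u=\{v\mid u\preceq v\}$. A run which contains $L$ contains $\dn L$.

\begin{definition}
A {\em weighting} of $P$ is a map $\nu$ from $P$ to the nonnegative reals. We put
$\nu(S)=\sum_{v\in S}\nu(v)$. The {\em cost} of $\nu$ is $\max_v\nu(\dn v)$. The
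weighting is {\em adequate} if
$$\nu(\dn L)\geq|L|\qquad\hbox{for every antichain $L$ contained in a run,}$$
and it is {\em $m$-integral} if all its values are multiples of $1/m$. The {\em
value} of $P$ is the least cost of an adequate weighting.
\end{definition}

The constant weighting $1$ is adequate. Thus the value is the optimum of a
feasible, bounded linear program with integer coefficients, and it is attained by
a rational weighting.

For a plan with one run, adequate weightings amount to the tree labelings used
for \PFIN\ in (Kummer~\cite{Ku}) and (Ambainis~\cite{AP}). With several runs, the
weight of a node has to serve all the runs through it.

\begin{proposition}\label{prop:root}
Every adequate weighting can be changed into an adequate weighting with
$\nu(o)=1$, without raising its cost or destroying $m$-integrality.
\end{proposition}

\begin{proof}
The antichain $\{o\}$ shows that $z=\nu(o)-1\geq 0$. Subtract $z$ from the weight
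of $o$ and add it to the weight of each child of $o$. If $L$ is an antichain other
than $\emptyset$ and $\{o\}$, then $\dn L$ contains a child of $o$, so $\nu(\dn L)$
does not decrease. Each $\dn v$ contains at most one child of $o$, so the cost does
not increase.
\end{proof}

\begin{definition}
A {\em task} consists of a plan $P$ whose nodes are positive integers, positive
integers $K$ and $N$, an adequate $K$-integral weighting $\nu$ of cost at most
$N/K$, and an {\em opponent} $(M,q)$ of one of two kinds:
\begin{itemize}
\item[(a)] $M$ is a probabilistic machine, $q>0$ is rational, and $P$ has no
adequate weighting of cost at most $1/q$;
\item[(b)] $M$ is a team of $n$ machines, $q=m/n$ with $1\leq m\leq n$, and $P$ has
no adequate $m$-integral weighting of cost at most $1/q$.
\end{itemize}
We identify tasks with their codes in the natural numbers.
\end{definition}

The next theorem turns a task into a function on which the opponent fails. Its
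proof uses the familiar diagonalization by waiting (cf.\ Daley et
al.~\cite{DKV}). For teams, such arguments were cast as finite games in (Ambainis
et al.~\cite{AAFGS}).

\begin{theorem}[Transfer Theorem]\label{thm:transfer}
There is an effective sequence $T_1,T_2,\ldots$ of deterministic machines such that
for every task $e=(P,K,N,\nu,M,q)$ there is a total recursive function $f_e$ with
the following properties.
\begin{enumerate}
\item $f_e(0)=e$.
\item At least $K$ of $T_1,\ldots,T_N$ identify $f_e$.
\item In case {\rm(a)}, $M$ identifies $f_e$ with probability at most $q$. In case
{\rm(b)}, fewer than $m$ members of $M$ identify $f_e$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $v\in P$, let $I_v$ be the set of integers $i$ with
$$K\nu(\dn v)-K\nu(v)<i\leq K\nu(\dn v).$$
It is a subset of $\{1,\ldots,N\}$ with $K\nu(v)$ elements, and
$I_u\cap I_v=\emptyset$ if $u\prec v$. A pair $(v,i)$ with $i\in I_v$ is a {\em
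token born at $v$}. We describe a construction, effective in $e$, which enumerates
a partial function for each token. By the $s$-$m$-$n$ theorem we can compute a
program $g(e,v,i)$ for this function. The machine $T_i$ reads $e=f(0)$, waits for
the first later value of $f$ which is a node $v$ with $i\in I_v$, and outputs
$g(e,v,i)$.

The construction moves along a run, starting at $o$, with one stage for each node
that it visits. If stage $v$ ends, it defines a string $\sigma_v$ and a number
$\mu(v)$. Between stages, each token born at a visited node $u$ {\em rests} at a
visited node $w\succeq u$, which means that the part of its function enumerated so
far is exactly $\sigma_w$. Nothing has been enumerated for the other tokens.

\medskip\noindent{\em Stage $v$.} Let $\beta_v$ be the string $(e,o)$ if $v=o$.
Otherwise let $\beta_v$ be $\sigma_u$ followed by the value $v$, where $u$ is the
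parent of $v$.
\begin{itemize}
\item Bring tokens to $v$ from nodes below it so that, with those born at $v$,
there are at least $K$ tokens at $v$. Claim~\ref{cl:supply} explains how.

\item For $t=0,1,2,\ldots$, extend the functions of the tokens at $v$ to
$\beta_v0^t$, and compute the probability of the following event $G_{v,t}$: the
opponent conjectures on $\beta_v0^t$ a program which, for every $x<|\beta_v|$,
returns $\beta_v(x)$ on input $x$ within $t$ steps. Stop at the first $t$ for which
this probability is at least $q$.

\item Put $\sigma_v=\beta_v0^t$ and $G_v=G_{v,t}$. Let $D_v$ be the event that the
opponent makes a conjecture on $\sigma_v$ but on no $\sigma_u$ with $u\prec v$, and
put $\mu(v)=\Pr(D_v)/q$. If $v$ has successors, go on to the one specified in
Claim~\ref{cl:stuck}.
\end{itemize}

\begin{claim}\label{cl:supply}
The tokens can always be supplied.
\end{claim}

\begin{proof}
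For an initial segment $S$ of a run and $u\in S$, define by recursion from the
leaves
$$d_S(u)=\max\Bigl\{0,\ 1-\nu(u),\ \sum_w d_S(w)-\nu(u)\Bigr\},$$
where $w$ ranges over the children of $u$ in $S$. Put $d_S(u)=0$ for $u\notin S$.
These numbers are multiples of $1/K$ and do not decrease when $S$ grows.

By induction, $d_S(u)=|L|-\nu(\dn L\cap\up u)$ for some antichain
$L\subseteq S\cap\up u$. Indeed, for the first two terms of the maximum take
$\emptyset$ and $\{u\}$. If the third term is positive and largest, take the union
of the antichains chosen for the children, which is then nonempty. Since $\nu$ is
adequate, it follows that $d_S(o)=0$.

We maintain the following condition: when $S$ is the set of visited nodes, exactly
$Kd_S(w)$ tokens have so far been moved into $w$ from its parent. The number of
tokens at $u\in S$ is then
\begin{equation}\label{eq:stock}
K\Bigl(\nu(u)+d_S(u)-\sum_w d_S(w)\Bigr),
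\end{equation}
which is nonnegative by the definition of $d_S$. When we pass to $S'=S\cup\{v\}$,
the numbers $d$ change only on $\dn v$. Go up the path from $o$ to $v$, and along
each edge from $u$ to $w$ move $K(d_{S'}(w)-d_S(w))$ tokens. There are enough,
because the number left at $u$ is (\ref{eq:stock}) for $S'$. Each move only extends
the function of the token, since $\beta_w$ extends $\sigma_u$. In the end there are
$K(\nu(v)+d_{S'}(v))\geq K$ tokens at $v$.
\end{proof}

Call a weighting {\em cheap} if it is adequate, has cost at most $1/q$ and, in case
(b), is $m$-integral.

\begin{claim}\label{cl:cheap}
If all stages of a run $R$ end, then $\mu$ is a cheap weighting of the plan $R$.
\end{claim}

\begin{proof}
The events $D_u$ with $u\preceq v$ are disjoint, so $\mu(\dn v)\leq 1/q$. In case
(b) probabilities are multiples of $1/n$, so $\mu$ is $m$-integral.

Let $L\subseteq R$ be an antichain. The strings $\beta_v$ with $v\in L$ are pairwise
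incompatible, so no program extends two of them. On the event $D_u$ the opponent
makes the same conjecture on all $\sigma_v$ with $v\succeq u$. Hence the events
$G_v\cap D_u$, for $v\in L\cap\up u$, are disjoint. Also $G_v$ is covered by the
$D_u$ with $u\preceq v$. Therefore
$$q|L|\ \leq\ \sum_{v\in L}\Pr(G_v)
\ =\ \sum_{u\in\dn L}\ \sum_{v\in L\cap\up u}\Pr(G_v\cap D_u)
\ \leq\ \sum_{u\in\dn L}\Pr(D_u)\ =\ q\,\mu(\dn L),$$
and $\mu$ is adequate.
\end{proof}

\begin{claim}\label{cl:stuck}
The successors can be chosen effectively so that some stage never ends.
\end{claim}

\begin{proof}
Let $P_v$ be the set of nodes $\sqsubseteq$-comparable with $v$. It is a plan whose
runs are the runs of $P$ through $v$. We arrange that, when stage $v$ begins, the
part of $\mu$ already defined has no extension to a cheap weighting of $P_v$. For
$v=o$ this holds by the definition of a task.

Suppose that it holds for $v$ and that stage $v$ ends. Then $v$ has a successor,
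for otherwise $P_v$ is a run and we contradict Claim~\ref{cl:cheap}. The plans
$P_w$, for the successors $w$ of $v$, cover $P_v$, and any two of them meet exactly
in the present domain of $\mu$. If $\mu$ had a cheap extension to each of them, the
union of these extensions would be a cheap weighting of $P_v$. So there is a
successor $w$ for which no cheap extension exists, and we take the least one. It
can be found by deciding finitely many systems of rational linear inequalities in
case (a), and by a finite search in case (b). As $P$ is finite, not every stage can
end.
\end{proof}

Let $v$ be the stage which never ends, and let $f_e=\beta_v0^\infty$. The tokens at
$v$ compute $f_e$. The nonzero values of $f_e$ after $f_e(0)$ are precisely the
nodes of $\dn v$, whose sets $I_u$ are disjoint. So if $(u,i)$ is a token at $v$,
then $T_i$ outputs $g(e,u,i)$ on $f_e$, and different tokens at $v$ belong to
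different machines. This proves~(2).

The events $G_{v,t}$ increase with $t$, each has probability less than $q$, and
their union contains the event that the opponent identifies $f_e$. So this event
has probability at most $q$. In case (b) the probability space is finite, the union
equals some $G_{v,t}$, and the inequality is strict. This proves~(3).
\end{proof}

For a real number $p\in(0,1]$ let
$$U_p=\{f_e\mid e\hbox{ is a task with }K/N\geq p\}.$$

\begin{corollary}\label{cor:up}
$U_p\in\fin{p}$. If some plan has a value $A$ with $p\leq 1/A<p'$, then
$U_p\notin\fin{p'}$.
\end{corollary}

\begin{proof}
To identify $U_p$, read $e$, choose $i\in\{1,\ldots,N\}$ uniformly and run $T_i$.
For the second part, take an optimal rational weighting $\nu$ of the plan, a common
denominator $K$ of its values and of $A$, and $N=KA$. Choose a rational $q$ with
$1/A<q<p'$. Every probabilistic machine $M$ is then part of a task with these data,
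and so identifies some member of $U_p$ with probability less than $p'$.
\end{proof}

In particular, the reciprocal of the value of a plan is a cut-point. Since $K$ and
$N$ do not depend on $M$ or $p'$, this cut-point is witnessed by a class in
$[K,N]\FIN$.

\section{Ladders}

In this section we show that every rational number in $[11/5,5/2)$ is the value of
a plan. By Proposition~\ref{prop:root} we may assume throughout that the root has
weight $1$. We write the bound on the cost as $2+b$.

\begin{definition}
A {\em limb} of a run $R$ is a set $R\cap\up w$, where $w\in R$ is a child of $o$.
Its {\em deficit} under a weighting $\nu$ is the maximum of
$$|L|-\nu(\dn L-\{o\})$$
over all antichains $L$ in the limb, including the empty one.
\end{definition}

Thus a weighting is adequate if and only if, in every run, the deficits of the
limbs add up to at most $1$. Its cost is at most $2+b$ if and only if every
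$\preceq$-chain in a limb has weight at most $1+b$.

We use the following limbs. A {\em stem} is a single child $w$ of $o$. A {\em fork}
is a stem together with two children. A {\em ladder} is a path
$c_0\prec c_1\prec\cdots\prec c_k$ beginning at a child $c_0$ of $o$, and its {\em
rungs} are $c_1,\ldots,c_k$. To {\em probe} the rung $c_i$ is to add a new child of
$c_{i-1}$, called the probe. No ladder will be probed twice in one run.

\begin{lemma}\label{lem:lower}
Let $\mu$ have cost at most $2+b$, where $b$ is any real number, and put $h=1/2-b$.
\begin{itemize}
\item[{\rm(a)}] Let $x=1-\mu(w)$. The stem $w$ has deficit at least $x$. A fork with
stem $w$ has deficit at least $\max\{x,2h-x\}$, and hence at least $h$.
\item[{\rm(b)}] For a ladder $C$ put $y(C)=\max\{0,1-\mu(c_0)\}$. Its deficit is at
least $y(C)$, and the weights of its rungs add up to at most $b+y(C)$.
\item[{\rm(c)}] A ladder probed at a rung $s$ has deficit at least $1-b-\mu(s)$.
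\end{itemize}
\end{lemma}

\begin{proof}
For (a), the antichain $\{w\}$ gives $x$. Each child of $w$ has weight at most
$b+x$, so the two children give at least $2-(1-x)-2(b+x)=2h-x$. For (b), use the
antichain $\{c_0\}$ and the fact that $\mu(C)\leq 1+b$. For (c), let $L$ consist of
$s$ and the probe. Then $\dn L-\{o\}$ consists of $s$ and the chain leading to the
probe, so its weight is at most $\mu(s)+1+b$.
\end{proof}

These bounds can be attained.

\begin{lemma}\label{lem:upper}
Let $0<b<1/2$ and $h=1/2-b$. The following weights respect the cost $2+b$.
\begin{itemize}
\item[{\rm(a)}] For $0\leq x\leq h$, give $w$ the weight $1-x$ and its children the
weight $b+x$. The stem has deficit $x$ and the fork has deficit $2h-x$.
\item[{\rm(b)}] For $r_1,\ldots,r_k\geq 0$ with sum at most $b$, give $c_0$ the
weight $1$, each rung $c_i$ the weight $r_i$, and a probe of $c_i$ the weight
$b-r_1-\cdots-r_{i-1}$. The ladder has deficit $0$, and when probed at $c_i$ it has
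deficit $1-b-r_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on the cost is immediate. In (a), the nonempty antichains give $x$, $-b$
and $2h-x$, and $2h-x\geq x\geq 0$. In (b), a single node gives at most $0$. Any
larger antichain consists of the probe and a rung $c_l$ with $l\geq i$. It gives
$1-b-r_i-\cdots-r_l$, which is largest for $l=i$, and $1-b-r_i\geq 1-2b>0$.
\end{proof}

So a ladder is a place where an amount $b$ has to be divided among the rungs. We
now force two given rungs to receive together at least a prescribed amount. For an
integer $j\geq 2$ put
$$\ell_j(b)=j\Bigl(\frac12-b\Bigr)-2b.$$

\begin{definition}
Let $b\in(0,1/2)$ be rational. A {\em $(b,j)$-packing} consists of finitely many
ladders, a rational {\em size} $r(s)\geq 0$ for each rung $s$, and a nonempty set of
pairs of rungs. We require that the sizes on each ladder add up to at most $b$, and
that $r(s)+r(t)=\ell_j(b)$ for each of the pairs $\{s,t\}$.
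\end{definition}

\begin{proposition}\label{prop:test}
For every $(b,j)$-packing there is a plan, containing its ladders, with the
following properties.
\begin{itemize}
\item[{\rm(a)}] Its value is at most $2+b$.
\item[{\rm(b)}] Let $\mu$ be an adequate weighting of cost at most $2+b'$ with
$\mu(o)=1$. For a rung $s$, let $Y_s$ be the sum of $y(C)$ over the ladders $C$ which
do not contain $s$. Then every pair $\{s,t\}$ of the packing satisfies
\begin{equation}\label{eq:pair}
\mu(s)+\mu(t)\ \geq\ \ell_j(b')+Y_s+Y_t.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Put $h=1/2-b$. All runs begin with $o$ and the nodes of all the ladders, in a fixed
order extending $\preceq$. The last of these nodes has one successor for each pair.

Consider a pair $\{s,t\}$, named so that $r(t)\leq r(s)$. Then
$$0\ \leq\ b+r(t)\ \leq\ b+\ell_j(b)/2\ =\ jh/2\ \leq\ (j-1)h,$$
so we can write $b+r(t)=ah+x$ with $a\in\{0,\ldots,j-2\}$ and $0\leq x\leq h$. The
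successor for this pair is a new stem $w$. After $w$ the plan divides into two runs.
\begin{itemize}
\item The first adds $a$ new forks and probes $t$.
\item The second gives $w$ two children, adds $j-2-a$ new forks and probes $s$.
\end{itemize}
Within a run the added nodes are played in any order extending $\preceq$. The nodes
added after $w$ belong to that run only.

For (a), weight the ladders and probes by Lemma~\ref{lem:upper}(b), using the sizes.
Weight $w$ and its children by Lemma~\ref{lem:upper}(a) with the above $x$, and
weight the new forks in the same way with $h$ in place of $x$. The deficits in the two
runs add up to
\begin{align*}
x+ah+(1-b-r(t))&=1,\\
(2h-x)+(j-2-a)h+(1-b-r(s))&=1+\ell_j(b)-r(s)-r(t)=1.
\end{align*}
So this weighting is adequate.

For (b), put $h'=1/2-b'$ and $x'=1-\mu(w)$. Apply Lemma~\ref{lem:lower} to all the
limbs of the two runs, including the ladders which are not probed. We get
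\begin{align*}
x'+ah'+(1-b'-\mu(t))+Y_t&\leq 1,\\
(2h'-x')+(j-2-a)h'+(1-b'-\mu(s))+Y_s&\leq 1.
\end{align*}
Since $w$ belongs to both runs, $x'$ is the same in both inequalities. Their sum is
(\ref{eq:pair}).
\end{proof}

\begin{example}
A stem shared by two runs already accounts for the first cut-point below $1/2$. After
$o$ and a stem $w$, let one run give $w$ two children and add a fork. Let the other
run add a child $u$ of $o$ with three children. Suppose that the cost is $2+b$, and
put $x=1-\mu(w)$ and $z=1-\mu(u)$. The first run requires $3h-x\leq 1$, i.e.\
$x\geq 1/2-3b$. The limb of $u$ has deficit at least $\max\{z,2-3b-2z\}\geq 2/3-b$, so
the second run requires $x\leq 1/3+b$. Hence $b\geq 1/24$, and equality is attained
with $x=3/8$ and $z=5/8$. The value is $49/24$, and we recover the cut-point $24/49$
of (Daley et al.~\cite{DKV}).
\end{example}

We next choose $j$. Observe that
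\begin{equation}\label{eq:range}
0<\ell_j(b)\leq b\qquad\hbox{if and only if}\qquad
\frac{j}{2j+6}\leq b<\frac{j}{2j+4},
\end{equation}
with $\ell_j(b)=b$ only at the left endpoint. For $j=2,3,4$ these intervals are
$[1/5,1/4)$, $[1/4,3/10)$ and $[2/7,1/3)$. For $j\geq 3$ we have
$(j+1)/(2j+8)<j/(2j+4)$, so each further interval overlaps the preceding one. Hence
the intervals cover $[1/5,1/2)$, and their interiors cover all of it except $1/5$ and
$1/4$.

The packing in the next proof is the wrap-around rule of preemptive scheduling
(McNaughton~\cite{McN}).

\begin{theorem}\label{thm:values}
For every rational $b\in[1/5,1/2)$ there is a plan of value $2+b$.
\end{theorem}

\begin{proof}
Choose $j$ such that $\ell=\ell_j(b)$ satisfies $0<\ell\leq b$, and positive integers
$E$ and $V\geq 2$ with $Vb=E\ell$. Divide the interval $[0,Vb]$ into $V$ {\em blocks}
of length $b$, and also into $E$ {\em segments} of length $\ell$. The interior of a
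segment contains at most one multiple of $b$. Cut the segment there, or at its midpoint
if there is none. Each of the resulting {\em pieces} lies in one block.

Take a ladder for each block, with a rung for each piece in that block. The size of a
rung is the length of its piece, and the two pieces of a segment form a pair. This is a
$(b,j)$-packing. Its plan has value at most $2+b$ by Proposition~\ref{prop:test}.

Let $\mu$ be an adequate weighting of cost $2+b'$ with $\mu(o)=1$. Each rung belongs to
exactly one pair. Since $V\geq 2$, each $y(C)$ occurs in at least one $Y_s$. Adding
(\ref{eq:pair}) over all pairs and using Lemma~\ref{lem:lower}(b), we obtain
$$E\,\ell_j(b')+\sum_C y(C)\ \leq\ \sum_s\mu(s)\ \leq\ Vb'+\sum_C y(C).$$
So $Vb'-E\ell_j(b')\geq 0$. The left side is a strictly increasing function of $b'$
which vanishes at $b$. Therefore $b'\geq b$.
\end{proof}

A team cannot divide its weight into arbitrarily small parts. A slight change of the
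packing turns this into a loss of power.

\begin{definition}
A rational number $A$ is {\em resistant} if for every $m\geq 1$ there is a plan of value
at most $A$ which has no adequate $m$-integral weighting of cost at most $A$.
\end{definition}

\begin{proposition}\label{prop:resist}
If $b\in(1/5,1/2)$ is rational and $b\neq 1/4$, then $2+b$ is resistant.
\end{proposition}

\begin{proof}
By the remarks following (\ref{eq:range}), there is a $j$ such that $\ell=\ell_j(b)$
satisfies $0<\ell<b$. Given $m$, choose an integer $k>m(b+1)$ so large that
$\epsilon=b/k<\ell$.

Lay segments end to end, starting at $0$, as follows. Suppose that we have reached $z$.
If $(z,z+\ell)$ contains a multiple of $b$, lay the {\em long} segment $[z,z+\ell]$ and
cut it into two pieces at that multiple. Otherwise lay the {\em short} segment
$[z,z+\ell-\epsilon]$, which is a single piece. If $i$ consecutive segments are long,
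they contain $i$ distinct multiples of $b$, so $(i-1)b\leq i\ell$. Since $\ell<b$, this
bounds $i$, and short segments keep occurring.

Stop after the $k$-th short segment, and let $E$ be the number of all segments laid.
Their total length is $E\ell-k\epsilon=E\ell-b$. They are covered by
$V=\lceil(E\ell-b)/b\rceil$ consecutive blocks of length $b$, and
$$Vb<E\ell.$$
As before, take a ladder for each block and a rung for each piece. Add one more ladder
$C^*$, with $k$ rungs of size $\epsilon$. Pair the two pieces of each long segment, and
pair each short segment with every rung of $C^*$. This is a $(b,j)$-packing, so its plan
has value at most $2+b$.

Suppose that $\mu$ is an adequate $m$-integral weighting of cost at most $2+b$, with
$\mu(o)=1$. The rungs of $C^*$ have total weight at most $b+1<k/m$, so one of them, say
$t$, has weight $0$. Add (\ref{eq:pair}) over the pairs of the long segments and over
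the pairs $\{s,t\}$ with $s$ short. With Lemma~\ref{lem:lower}(b) this gives
$$E\ell+Y_t\ \leq\ \sum_{s\notin C^*}\mu(s)\ \leq\ Vb+\sum_{C\neq C^*}y(C)\ =\ Vb+Y_t,$$
where $s$ ranges over rungs. This contradicts $Vb<E\ell$.
\end{proof}

\section{The Hierarchy}

It remains to reach the values from $5/2$ on. For this we extend to plans the binary
case of the rule which generates the \PFIN\ hierarchy (Ambainis~\cite{AP}).

Given plans $P_1$ and $P_2$, form a plan $P_1*P_2$ as follows. It begins with a new root
$o$ and continues with $P_1$. After the last node of each run of $P_1$ it continues with
a new copy of $P_2$. The order $\preceq$ is unchanged within $P_1$ and within the copies,
and their roots become children of $o$. Thus every run has two limbs, a run of $P_1$ and
a run of a copy of $P_2$.

\begin{proposition}\label{prop:join}
Let $A_1,A_2$ be values of plans with $|A_1-A_2|\leq 1$. Then
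$$A=\frac{A_1+A_2+1}{2}$$
is the value of a plan. If $A_1$ is resistant, so is $A$.
\end{proposition}

\begin{proof}
First suppose that $P_i$ has an adequate weighting of cost at most $A_i$, for $i=1,2$.
The numbers $x_i=A_i-A+1$ lie in $[0,1]$ and add up to $1$. Use these weightings in
$P_1*P_2$, but lower the weight of the root of each copy of $P_i$ by $x_i$. This is
possible because that weight is at least $1$. Give $o$ the weight $1$. The two limbs of
a run have deficits at most $x_1$ and $x_2$, so the weighting is adequate. Its cost is at
most $\max_i(1+A_i-x_i)=A$.

Conversely, let $\mu$ be an adequate weighting of $P_1*P_2$ of cost at most $B$, with
$\mu(o)=1$. Choose a run of $P_1$ whose deficit $\delta_1$, as a limb, is largest. In the
copy of $P_2$ which follows it, choose a run whose deficit $\delta_2$ is largest. Then
$\delta_1+\delta_2\leq 1$. Restrict $\mu$ to $P_1$ and to this copy of $P_2$, and add
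$\delta_1$ and $\delta_2$ to the weights of their respective roots. We obtain adequate
weightings of $P_1$ and $P_2$ whose costs satisfy $B_i\leq B-1+\delta_i$. Hence
$$B_1+B_2\leq 2B-1.$$
If $\mu$ is $m$-integral, so are these weightings.

When each $P_i$ has value $A_i$, the last inequality gives $B\geq A$, so $P_1*P_2$ has
value $A$. Now let $A_1$ be resistant, let $P_1$ witness this for $m$, and let $P_2$ have
value $A_2$. Then $P_1*P_2$ has value at most $A$. For $m$-integral $\mu$ we have
$B_1>A_1$ and $B_2\geq A_2$, so $B>A$.
\end{proof}

\begin{proposition}\label{prop:all}
Every rational $A\geq 11/5$ is the value of a plan. If $A\neq 11/5$ and $A\neq 9/4$, then
$A$ is resistant.
\end{proposition}

\begin{proof}
For $A<5/2$ this is Theorem~\ref{thm:values} and Proposition~\ref{prop:resist}. Let $Z$ be
the set of resistant values. In the rest of the proof all intervals are intervals of
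rationals. We know that $[7/3,5/2)\subseteq Z$, and we show that
$[7/3,\infty)\subseteq Z$.

The plan with one node has value $1$, so $3/2$ and $2$ are values by
Proposition~\ref{prop:join}. The plan with one run, consisting of the root and three
children, has value $5/3$. Indeed, an adequate weighting of cost $B$ with root weight $1$
satisfies $3\leq 1+3(B-1)$, and weight $2/3$ on each child suffices.

Suppose that $[7/3,c)\subseteq Z$, where $5/2\leq c\leq 8/3$. Proposition~\ref{prop:join}
with $A_2=5/3$ gives $[5/2,(c+8/3)/2)\subseteq Z$. So we may halve the distance from $c$ to
$8/3$, and by iteration $[7/3,8/3)\subseteq Z$. Similarly, if $[7/3,c)\subseteq Z$ with
$8/3\leq c\leq 3$, the choice $A_2=2$ gives $[8/3,(c+3)/2)\subseteq Z$. Hence
$[7/3,3)\subseteq Z$. Finally, the choice $A_2=A_1$ shows that $Z$ is closed under adding
$1/2$.
\end{proof}

We can now prove the main result.

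\begin{theorem}\label{thm:main}
Every real number $p\in(0,5/11]$ is a cut-point. In particular,
$$\fin{p'}\subsetneq\fin{p}\qquad\hbox{whenever $0<p\leq 5/11$ and $p<p'\leq 1$.}$$
If $p$ is rational, the separating class can be taken in $[K,N]\FIN$ with $K/N=p$.
\end{theorem}

\begin{proof}
Let $p'>p$. There is a rational $r$ with $p\leq r\leq 5/11$ and $r<p'$. By
Proposition~\ref{prop:all}, $1/r$ is the value of a plan. By Corollary~\ref{cor:up}, $U_p$
belongs to $\fin{p}$ but not to $\fin{p'}$. For rational $p$, take $r=p$ and use the remark
following that corollary.
\end{proof}

\begin{corollary}
The probability hierarchy of \FIN\ is not well-ordered in decreasing order. It contains
irrational numbers, and there are continuum many distinct classes $\fin{p}$.
\end{corollary}

\begin{example}
Take $j=2$ and $E=V+1$ in the proof of Theorem~\ref{thm:values}. Then $b=(V+1)/(5V+4)$, and
we obtain the increasing sequence of cut-points
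$$\frac{14}{31}<\frac{19}{42}<\frac{24}{53}<\cdots<\frac{5V+4}{11V+9}<\cdots,$$
with limit $5/11$. For $V=3$, measure all weights in units of $1/38$. Then $b$, $\ell$ and
$h$ are $8$, $6$ and $11$ units, and the three ladders have rungs of sizes
$$(3,3,2),\qquad(4,4),\qquad(2,3,3).$$
The eight rungs are paired consecutively. For a pair of sizes $2$ and $4$, the two runs have
total deficits $10+28$ and $12+26$. The resulting class is identified by a $[38,84]$ team,
and by no machine with a success probability greater than $19/42$.
\end{example}

Thus, when $\min\{p,p'\}\leq 5/11$, we have $\fin{p}=\fin{p'}$ if and only if $p=p'$. We do
not determine the hierarchy between $5/11$ and $12/25$, or whether it is decidable there. In
particular, we do not claim that $5/11$ is the largest possible constant.

We end with teams. For \PFIN, each cut-point has a best team size, at which a team is as
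strong as a probabilistic machine (Ambainis~\cite{AS,AP}), although an unbounded gain from
team size at the ratio $2/5$ had been asserted earlier (Daley and
Kalyanasundaram~\cite{DKP}). For \FIN\ we have the following.

\begin{theorem}
Let $0<p<5/11$ and $p\neq 4/9$.
\begin{enumerate}
\item The class $U_p\in\fin{p}$ belongs to no $[m,n]\FIN$ with $m/n\geq p$.
\item If $m/n=p$, then $[m,n]\FIN\subsetneq[km,kn]\FIN$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m/n>p$, then $U_p\notin\fin{m/n}$ by the proof of Theorem~\ref{thm:main}, and so
$U_p\notin[m,n]\FIN$.

Suppose that $m/n=p$. By Proposition~\ref{prop:all}, $n/m$ is resistant. Take a plan
witnessing this for $m$, and an adequate rational weighting $\nu$ of cost at most $n/m$.
Choose $k$ such that $\nu$ is $km$-integral, and put $K=km$ and $N=kn$. These data form a
task with every team of $n$ machines and $q=m/n$. Let $U\subseteq U_p$ consist of the
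functions $f_e$ for these tasks. By Theorem~\ref{thm:transfer}, $U\in[km,kn]\FIN$ and
$U\notin[m,n]\FIN$. This proves (1). It also proves (2), since repeating each member of a
team $k$ times shows that $[m,n]\FIN\subseteq[km,kn]\FIN$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
Ambainis,~A.
\newblock Probabilistic inductive inference: a survey.
\newblock {\em Theoretical Computer Science}, 264(1):155--167, 2001. arXiv:cs/9902026.

\bibitem{AP}
Ambainis,~A.
\newblock Probabilistic and team PFIN-type learning: general properties.
\newblock {\em Journal of Computer and System Sciences}, 74(4):457--489, 2008.
arXiv:cs/0504001.

\bibitem{AAFGS}
Ambainis,~A., K.~Aps\={\i}tis, R.~Freivalds, W.~Gasarch, and C.~H. Smith.
\newblock Team learning as a game.
\newblock In {\em Algorithmic Learning Theory (ALT 1997)}, number 1316 in Lecture Notes in
Computer Science. Springer-Verlag, 1997.

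\bibitem{AAFS}
Ambainis,~A., K.~Aps\={\i}tis, R.~Freivalds, and C.~H. Smith.
\newblock Hierarchies of probabilistic and team FIN-learning.
\newblock {\em Theoretical Computer Science}, 261(1):91--117, 2001.

\bibitem{Aps}
Aps\={\i}tis,~K.
\newblock Hierarchies of probabilistic and team learning.
\newblock Ph.D. Dissertation. University of Maryland, 1998.

\bibitem{DKP}
Daley,~R., and B.~Kalyanasundaram.
\newblock Use of reduction arguments in determining Popperian FIN-type learning capabilities.
\newblock In {\em Algorithmic Learning Theory (ALT 1993)}, number 744 in Lecture Notes in
Computer Science. Springer-Verlag, 1993.

\bibitem{DK}
Daley,~R., and B.~Kalyanasundaram.
\newblock FINite learning capabilities and their limits.
\newblock In {\em Proceedings of COLT 1997}, pages 81--89, 1997.

\bibitem{DKV}
Daley,~R., B.~Kalyanasundaram, and M.~Velauthapillai.
\newblock Breaking the probability $1/2$ barrier in FIN-type learning.
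\newblock {\em Journal of Computer and System Sciences}, 50(3):574--599, 1995.

\bibitem{DPVW}
Daley,~R., L.~Pitt, M.~Velauthapillai, and T.~Will.
\newblock Relations between probabilistic and team one-shot learners.
\newblock In {\em Proceedings of COLT 1991}, pages 228--239, 1991.

\bibitem{Fr}
Freivalds,~R.
\newblock Finite identification of general recursive functions by probabilistic strategies.
\newblock In {\em Fundamentals of Computation Theory (FCT 1979)}, pages 138--145.
Akademie-Verlag, Berlin, 1979.

\bibitem{Gold}
Gold,~E.~M.
\newblock Language identification in the limit.
\newblock {\em Information and Control}, 10(5):447--474, 1967.

\bibitem{JSV}
Jain,~S., A.~Sharma, and M.~Velauthapillai.
\newblock Finite identification of functions by teams with success ratio $1/2$ and above.
\newblock {\em Information and Computation}, 121(2):201--213, 1995.

\bibitem{Ku}
Kummer,~M.
\newblock The strength of noninclusions for teams of finite learners.
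\newblock In {\em Proceedings of COLT 1994}, pages 268--277, 1994.

\bibitem{McN}
McNaughton,~R.
\newblock Scheduling with deadlines and loss functions.
\newblock {\em Management Science}, 6(1):1--12, 1959.

\bibitem{Pitt}
Pitt,~L.
\newblock Probabilistic inductive inference.
\newblock {\em Journal of the Association for Computing Machinery}, 36(2):383--433, 1989.

\end{thebibliography}

\end{document}
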